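\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\Hr}{\mathscr{H}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\hyb}{\mathrm{hyb}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\e}{\epsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spec}{Spec}

\title[Continuity of log-Calabi-Yau volume forms]{Continuity of log-Calabi-Yau volume forms over a hybrid base of arbitrary dimension}
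\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boucksom--Jonsson and Shivaprasad showed that the volume forms on a one-parameter degeneration of log-Calabi-Yau varieties converge to a non-Archimedean measure. We remove the restriction to one parameter. Consider any projective family of semi-log-canonical log-Calabi-Yau pairs over any complex variety. We prove that the volume forms on the complex fibers and the Lebesgue measures on the essential skeleta of the non-Archimedean fibers form, after scaling, one continuous family over the whole hybrid analytification of the base. For sub-log-canonical pairs we obtain an asymptotic formula in any number of parameters, and show that continuity can fail.
\end{abstract}

\maketitle

\section{Introduction}

By a log-Calabi-Yau pair we mean a connected projective semi-log-canonical (slc) pair $(Y,B)$ with $B\ge0$ and $K_Y+B\sim_\Q0$. A generator $\eta$ of $m(K_Y+B)$ defines a volume form $|\eta|^{2/m}$, unique up to scaling. Its mass is locally finite exactly on the klt locus of $(Y,B)$.

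For a degeneration over the punctured disk, Boucksom and Jonsson \cite{BJ} proved in the klt case that the rescaled volume forms converge, on a hybrid space, to a Lebesgue-type measure on the essential skeleton of \cite{KS,MN}. Shivaprasad \cite{Shi} extended this to sub-log-canonical pairs, whose measures may be infinite and whose skeleta may be unbounded.

A sequence in a moduli space, however, need not follow any meromorphic arc. Several parameters $t_j$ may tend to zero with the $\log|t_j|$ of different orders of magnitude, and the fibers may acquire new singularities on the way. The space that records such limits, for a complex variety $S$, is Berkovich's hybrid analytification \cite{Ber09}
\[
S^\hyb=\bigl(S(\C)\times(0,1]\bigr)\sqcup S^\an .
\]
Here $(s,\e)$ is the seminorm $g\mapsto|g(s)|^\e$, and $S^\an$ is the analytification for the trivial norm on $\C$. We ask whether the measures vary continuously over all of $S^\hyb$.

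A \emph{family of log-Calabi-Yau pairs} is a projective morphism $(X,B)\to S$ with connected fibers and $K_{X/S}+B\sim_{\Q,S}0$ that is locally stable in the sense of \cite[Chapter 4]{Kol23}. Thus it is flat, $B\geq0$ restricts to the fibers, $K_{X/S}+B$ is $\Q$-Cartier, and all fibers are slc. Let $U\subset X$ be the open set of points at which the fiber is klt. Each fiber of $U^\hyb\to S^\hyb$ carries a measure.
\begin{itemize}
\item Over $(s,\e)$ it is the volume form $|\eta_s|^{2/m}$.
\item Over $v\in S^\an$, extend scalars to the completed algebraic closure of the residue field $\Hr(v)$. Add up the Lebesgue measures on the essential skeleta of the irreducible components of the fiber (Section \ref{ss:sk}), and push forward.
\end{itemize}
We write $\mu_s$ for the measure over $s\in S^\hyb$.

\begin{mainthm}\label{thmA}
Let $(X,B)\to S$ be a family of log-Calabi-Yau pairs over a complex variety. Every $\mu_s$ is a nonzero Radon measure, and there is a function $c\colon S^\hyb\to\R_{>0}$ such that
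\[
s\longmapsto c(s)\int\varphi\,d\mu_s
\]
is continuous on $S^\hyb$ for every $\varphi\in C_c(U^\hyb)$. In particular, if the fibers are klt, then the probability measures $\mu_s/\mu_s(X_s)$ vary continuously over $S^\hyb$.
\end{mainthm}

There is no assumption on the dimension or singularities of $S$, on equisingularity of the family, or on the limit point $v$. The valuation $v$ may have irrational values or a kernel, and it need not have a center on $S$. The limit measure depends only on $v$, and not on the slower degenerations that $v$ does not detect. Restricting to $S^\an$ gives a purely non-Archimedean continuity theorem for skeletal measures. The set $U$ cannot be enlarged, since the mass is locally infinite at every point outside it.

The theorem of \cite{Shi} allows $B$ to have negative coefficients. In that generality Theorem \ref{thmA} is false (Example \ref{eg}), but all the limits can still be computed. Semistable reduction brings any such family, over a dense open subset of its base, into the following form.

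\begin{mainthm}\label{thmB}
Let $\X\to T$ be a semistable model, local at $b\in T(\C)$, with discriminant $\Delta=\{t_1\cdots t_r=0\}$. Let $\eta$ be a relative $m$-canonical form on it with sub-log-canonical poles on the general fiber, and let $D^{\log}$ be its divisor of horizontal log poles. Let $(s_k,\e_k)$ be a net in $(T\setminus\Delta)(\C)\times(0,1]$ with $s_k\to b$ that converges to $v\in(T\setminus\Delta)^\an$. Then for all $\varphi\in C_c((\X\setminus D^{\log})^\hyb)$,
\[
\int_{\X_{s_k}}\varphi(\cdot,\e_k)\,|\eta_{s_k}|^{2/m}
=\sum_Y c_Y\,n_Y(k)\Bigl(\int\varphi\,d\lambda_{Y^+}+o(1)\Bigr).
\]
Here $Y$ runs over an explicit finite set of strata, $c_Y>0$ is a residual mass, $n_Y(k)$ is an explicit monomial in $|t_j|$, $\log|t_j|^{-1}$ and $\e_k^{-1}$, and $\lambda_{Y^+}$ is the Lebesgue measure on a face of the dual complex in $\X_v^\an$.
\end{mainthm}

The notation is defined in Sections \ref{s:models} and \ref{s:conv}. Restricting Theorem \ref{thmB} to an arc gives back the one-parameter theorem (Remark \ref{rem:arc}).

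We know of no earlier convergence theorem for these measures over a base of higher dimension. The closest results are the following. Kim \cite{Kim} determines the growth of the total mass over any base, up to a factor with vanishing Lelong numbers. Ducros, Hrushovski and Loeser \cite{DHL} obtain non-Archimedean integrals of $(n,n)$-forms as limits of complex integrals along an ultrafilter. Favre \cite{Fav} proved hybrid convergence of equilibrium measures over a disk, and Poineau \cite{Poi} proved their continuity on the projective line over general Berkovich bases; his theorem is the model for our formulation. For the canonical measures of curves, Amini and Nicolussi \cite{AN} obtain continuity on a finer space that remembers all the scales of a degeneration. Theorem \ref{thmA} says that log-Calabi-Yau pairs need no such refinement.

Our local computation in polar coordinates comes from \cite{BJ}, and the use of unbounded faces from \cite{Shi}. The equality of residues along a skeleton goes back to Koll\'ar's $\mathbb P^1$-links \cite{Kol16}. For maximal degenerations, see \cite{NX} and \cite[Theorem C]{BJ}.

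With several parameters, the weight of a face is itself a degenerating integral. We identify it with the residual mass at a moving point of the boundary of the base, where Koll\'ar's theorem applies. We then show that faces of smaller dimension never catch up, whatever the slower scales are. This step is an instance of the greedy algorithm for polymatroids.

We work over $\C$ throughout. The analogue of Theorem \ref{thmA} over $\mathbb Z$, with fibers of positive residue characteristic, is not treated here.

\subsection*{Structure of the paper}
Section \ref{s:models} describes semistable models and their skeleta, and Section \ref{s:hyb} collects what we need about hybrid spaces. Theorem \ref{thmB} is proved in Section \ref{s:conv} and Theorem \ref{thmA} in Section \ref{s:cy}.

\section{The dual complex associated to a semistable model}\label{s:models}

Varieties are reduced, separated and of finite type over $\C$. The relative dimension is $n\geq1$, the integer $m$ is even, and $|dz|^2$ is Lebesgue measure on $\C$.

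\subsection{Models}
A \emph{semistable model} is a projective log smooth morphism $f\colon(\X,D)\to(T,\Delta)$ of smooth varieties with snc divisors $D=\sum E_i$ and $\Delta=\sum\Delta_j$, such that $f^*\Delta\le D$. We take $T$ connected, but $\X$ may be disconnected. Write $T^\circ=T\setminus\Delta$ and $T_J=\bigcap_{j\in J}\Delta_j$, and let $T_J^\circ\subset T_J$ be the complement of the other $\Delta_j$.

A \emph{stratum} $Y$ is a connected component of an intersection $\bigcap_{i\in I(Y)}E_i$, where $I(Y)=\emptyset$ is allowed. The set $I(Y)$ splits into \emph{blocks}: $I_0(Y)$ indexes the horizontal divisors and $I_j(Y)$ those over $\Delta_j$. Put
\[
J(Y)=\{j\ge1: I_j(Y)\neq\emptyset\},\qquad d(Y)=|I(Y)|-|J(Y)|.
\]
Then $Y$ is smooth over a component of $T_{J(Y)}^\circ$, with fibers of dimension $n-d(Y)$. With the induced boundary, it is again a semistable model over its image.

The model is \emph{local at} $b\in T(\C)$ if $T$ is affine, $\omega_T(\Delta)$ is trivial, $\Delta_j=\mathrm{div}(t_j)$ for $1\le j\le r$, every $T_J$ is connected and contains $b$, and every $Y\to T_{J(Y)}$ has geometrically connected fibers. The Stein factorizations of these maps are finite \'etale, so any model becomes local over an \'etale neighborhood of $b$.

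A closed point $p\in\X$ has a \emph{chart}. This is an affine neighborhood $\W$ with equations $z_i$, $i\in I=I_0\sqcup\bigsqcup_j I_j$, for the components of $D$ through $p$, and functions $y_1,\dots,y_q$ vanishing at $p$, such that $(f,z,y)$ is an \'etale map to
\begin{equation}\label{eq:std}
\Bigl\{t_j=\prod_{i\in I_j}z_i\ \text{ for all } \Delta_j\ni f(p)\Bigr\}\subset T\times\mathbb A^I\times\mathbb A^q .
\end{equation}
We shrink $\W$ so that every stratum meeting it contains $p$. Choose one index $i_j\in I_j$ for each $j\ge1$. The remaining $z_i$ and the $y_l$ form an $n$-tuple $w$, and
\[
\omega=\bigwedge_{i\in I\setminus\{i_j\}_j}\frac{dz_i}{z_i}\wedge dy_1\wedge\dots\wedge dy_q
\]
generates the relative log canonical bundle. Up to sign it does not depend on the $i_j$.

A \emph{form on the model} is a rational relative $m$-canonical form $\eta$ without zeros or poles outside $D$. In a chart,
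\[
\eta=u\prod_{i\in I}z_i^{ma_i}\,\omega^{\otimes m}
\]
with $u$ a unit. We call $a_i\in\frac1m\mathbb Z$ the \emph{weight} of $E_i$. The poles are sub-log-canonical on the general fiber when all horizontal weights are nonnegative, which we always assume. The divisor $D^{\log}$ is the union of the horizontal $E_i$ of weight $0$. A \emph{zero stratum} is one with $a_i=0$ for all $i\in I(Y)$.

\begin{thm}[\cite{AK,ADK,ALT}]\label{thm:ssr}
Let $X\to S$ be a morphism of projective varieties, with $S$ irreducible and every component of $X$ dominating $S$. Let $\Sigma\subset X$ be closed and nowhere dense. There are a projective alteration $T\to S$, a semistable model $\X\to T$, and a birational morphism $\varpi$ from $\X$ to the union of the dominant components of $X\times_ST$, such that $\varpi^{-1}(\Sigma)\subset D$ and $\varpi$ is an open immersion on $\X\setminus D$.
\end{thm}

This combines toroidalization \cite[Theorem 1.1]{ADK} with \cite[Theorem 2.7]{ALT} and \cite[Section 8]{AK}. For reducible $X$, first alter $S$ so that the components of the generic fiber are geometrically irreducible. Then toroidalize each component and pass to a common base by normalized base change, which preserves log smoothness. The theorem of \cite{ALT} allows disconnected cone complexes.

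\subsection{The dual complex}\label{ss:dual}
Let $K\supset\C$ be an algebraically closed complete non-Archimedean field, trivially valued on $\C$, with valuation ring $K^\circ$ and residue field $\wt K$. A point $\zeta$ of a $K$-analytic space is \emph{monomial in} a tuple $w$ of functions invertible at $\zeta$ if $|\sum c_\alpha w^\alpha|_\zeta=\max|c_\alpha||w^\alpha|_\zeta$ for all polynomials over $K$.

Fix a morphism $\Spec K^\circ\to T$. After an \'etale localization we may assume the model is local. Put $L_j=-\log|t_j|\in[0,\infty]$ and $J=\{j:L_j>0\}$. For a stratum $Y$ with $J(Y)=J$, the open face $\sigma_Y$ is the set of $x\in(0,\infty]^{I(Y)}$ such that
\[
\sum_{i\in I_j(Y)}x_i=L_j\qquad(j\in J),
\]
with exactly one infinite coordinate in each block with $L_j=\infty$, and none elsewhere. It has dimension $d(Y)$. If all $L_j$ are finite, it is a product of simplices and an orthant. Otherwise it has one such piece for each choice of the infinite coordinates.

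Take a chart containing the generic point of $Y_{\wt K}$. For $j\in J$ choose $i_j\in I_j(Y)$, taking the infinite coordinate if there is one. For $x\in\sigma_Y$ there is a unique point $\gamma_Y(x)\in\X_K^\an$ that is centered at the generic point of $Y_{\wt K}$, is monomial in $w$, and satisfies $-\log|z_i|=x_i$ for $i\in I(Y)$. Indeed, the monomial point of \eqref{eq:std} has a unique lift with this center, since the chart is \'etale and $Y_{\wt K}$ is irreducible.

These points form the usual skeleton of a polystable pair \cite{Ber99,Ber04,GRW}, applied to each component of $\X_K$. We use its standard properties. The map $\gamma_Y$ is independent of the chart, continuous, and compatible with extensions of $K$. It extends continuously to the faces of the strata containing $Y$. For a nonzero rational function $g$ on the relevant component, $\log|g|\circ\gamma_Y$ is piecewise affine with integer slopes.

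Let $\lambda_Y$ be the image under $\gamma_Y$ of the Lebesgue measure $\prod_{i\in I(Y)\setminus\{i_j\}_j}dx_i$. It is a unit point mass on each piece when $d(Y)=0$.

\subsection{The essential skeleton and its Lebesgue measure}\label{ss:sk}
Let $V$ be an integral $n$-dimensional $K$-variety with a nonzero rational $m$-canonical form $\eta$. For $w\in (K(V)^*)^n$ write $d\log w=\bigwedge_l dw_l/w_l$. In residue characteristic zero, Temkin's K\"ahler seminorm \cite{Tem} has the following property (see also \cite{KY}):
\begin{equation}\label{eq:tem}
\parbox{0.85\textwidth}{if $\zeta$ is monomial in $w$, then $|d\log w'/d\log w|_\zeta\le1$ for every $w'$, with equality if and only if $\zeta$ is monomial in $w'$.}
\end{equation}
This is the Jacobian criterion in the graded residue field of $\zeta$, on which the derivations $w_l\partial/\partial w_l$ act. Hence $\|\eta\|_\zeta=|\eta/(d\log w)^{\otimes m}|_\zeta$ is well defined at the points that are monomial in some $w$. The \emph{essential skeleton} $\Sk(V,\eta)$ is the set of such points where $\|\eta\|$ is maximal. It is a birational invariant and is unchanged by scaling $\eta$.

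\begin{prop}\label{prop:sk}
In the setting of Section \ref{ss:dual}, suppose that $\X$ is connected, all $L_j$ are finite, all weights are nonnegative, and there is a zero stratum $Y$ with $J(Y)=J$. Then $\Sk(\X_K,\eta)$ is the union of the $\gamma_Y(\sigma_Y)$ over all such $Y$. The sum of the $\lambda_Y$ over those of largest dimension depends only on the function field of $\X_K$ and on $\eta$.
\end{prop}

We call this sum the \emph{Lebesgue measure} of the essential skeleton.

\begin{proof}
Let $\zeta$ be monomial in some $n$-tuple. Take a chart at a general closed point of the closure in $\X$ of its center. Then $|z_i|_\zeta<1$ for all $i\in I$, and
\[
\|\eta\|_\zeta^{1/m}=\prod_i|z_i|_\zeta^{a_i}\cdot\prod_l|y_l|_\zeta\cdot\|d\log w\|_\zeta\le1 .
\]
By \eqref{eq:tem}, equality holds if and only if all $a_i$ vanish, all $|y_l|_\zeta$ equal $1$, and $\zeta$ is monomial in $w$. This says that $\zeta\in\gamma_Y(\sigma_Y)$ for a zero stratum $Y$.

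On the overlap of faces from two models, the change of coordinates is piecewise affine with integer slopes in both directions. It is therefore unimodular almost everywhere on faces of top dimension, and preserves Lebesgue measure.
\end{proof}

\section{The hybrid space}\label{s:hyb}

\subsection{Definition}
For affine $S$, the space $S^\hyb$ consists of the multiplicative seminorms on $\mathcal O(S)$ that restrict to $|\cdot|^\e$ on $\C$ for some $\e\in[0,1]$. It carries the topology of pointwise convergence, and the general case follows by gluing. The space $S^\hyb$ is Hausdorff, locally compact and $\sigma$-compact, and proper surjective morphisms induce proper surjective maps \cite{Ber09,Jon}. The map $\e\colon S^\hyb\to[0,1]$ is open \cite[Theorem C]{Jon}. Hence $S'(\C)\times(0,1]$ is dense in $S^\hyb$ for every dense Zariski open $S'\subset S$.

If $S$ is affine and $O\subset S(\C)$ is relatively compact, then the closure of $O\times(0,1]$ in $S^\hyb$ is compact. Its points with $\e=0$ are bounded by $1$ on $\mathcal O(S)$, so they have a center on $S$.

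\subsection{Continuity up to scaling}
We write $\mu(\varphi)=\int\varphi\,d\mu$.

\begin{lem}\label{lem:desc}
For a family of nonzero Radon measures $\mu_s$ on the fibers of $U^\hyb\to S^\hyb$, the existence of a function $c$ as in Theorem \ref{thmA} can be checked locally on $S$ and after a proper surjective base change.
\end{lem}

\begin{proof}
If $c$ exists, then the following holds for all $\varphi,\psi\in C_c(U^\hyb)$ with $\psi\ge0$: the set $\{s:\mu_s(\psi)>0\}$ is open, and $\mu_s(\varphi)/\mu_s(\psi)$ is continuous on it. Conversely, assume this condition. Take a partition of unity $(\varrho_a)$ subordinate to a cover by sets $\{\mu_s(\psi_a)>0\}$, and put $c(s)=\sum_a\varrho_a(s)/\mu_s(\psi_a)$. The condition is local on $S^\hyb$. It also descends along proper surjective maps, since these are quotient maps.
\end{proof}

\section{Convergence of measure}\label{s:conv}

Let $\X\to T$ be local at $b$ and let $\eta$ be a form on it. Fix a net $(s_k,\e_k)$ in $T^\circ(\C)\times(0,1]$ with $s_k\to b$ and $(s_k,\e_k)\to v\in T^\an$. Here $v$ may lie in $\Delta^\an$. Let $\mu_k$ be the measure $|\eta_{s_k}|^{2/m}$, placed in the fiber of $\X^\hyb$ over $(s_k,\e_k)$. Dropping $k$ from the notation, put
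\[
\ell_j=-\log|t_j(s_k)|,\qquad h_0=\e^{-1},\qquad h_j=\min(\ell_j,\e^{-1}).
\]
All of these tend to infinity, and $\e\ell_j\to L_j=-\log|t_j|_v$. Let $J=\{j:L_j>0\}$ and $J_\infty=\{j:L_j=\infty\}$. We call $j\in\{1,\dots,r\}\setminus J$ \emph{slow}. We apply Section \ref{ss:dual} to the completed algebraic closure $K$ of $\Hr(v)$, and push the measures $\lambda_Y$ forward to $\X_v^\an$.

\subsection{The residual measure}
Let $Y$ be a stratum whose weights are $0$ on $I_0(Y)$ and constant, equal to $\kappa_j$, on each $I_j(Y)$. Its \emph{residue} $\eta_Y$ is the Poincar\'e residue of $\prod_{j\in J(Y)}t_j^{-m\kappa_j}\eta$. In a chart with $i_j\in I(Y)$ for $j\in J(Y)$, one deletes from $\omega$ the factors $dz_i/z_i$ with $i\in I(Y)$ and restricts to $Y$. This is a relative form on $Y\to T_{J(Y)}$. Its weights are $a_i-\kappa_j$ in the blocks $j\in J(Y)$, and $a_i$ in the others.

For $p\in\X_b$ and a chart at $p$, put $\kappa_0=0$ and
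\[
\kappa_j=\min_{i\in I_j}a_i\ \ (j\ge1),\qquad A_j=\{i\in I_j:a_i=\kappa_j\}\ \ (j\geq0).
\]
Put $d_0=|A_0|$ and $d_j=|A_j|-1$ for $j\ge1$. Let $Y=Y(p)$ be the stratum through $p$ cut out by $A=\bigcup_{j\ge0}A_j$. Let $Y^+\supset Y$ be the one cut out by $A_0\cup\bigcup_{j\in J}A_j$. With $|t|^{2\kappa}=\prod_j|t_j(s_k)|^{2\kappa_j}$, define
\begin{equation}\label{eq:n}
n_Y(k)=|t|^{2\kappa}\Bigl(\frac{2\pi}{\e}\Bigr)^{d(Y^+)}\prod_{j\text{ slow}}\frac{(2\pi\ell_j)^{d_j}}{d_j!}
\ \asymp\ |t|^{2\kappa}\prod_{j=0}^rh_j^{d_j}.
\end{equation}

\subsection{The local computation}
Let $O_p\subset\W(\C)$ be a relatively compact open neighborhood of $p$ on which $(f,z,y)$ is injective and $|z_i|,|y_l|<1$.

\begin{lem}\label{lem:local}
Let $0\le\chi\in C_c(O_p)$, $\varphi\in C_c(\X^\hyb)$ and $J'\subset\{1,\dots,r\}$. Assume that $\supp\varphi$ misses $E_i^\hyb$ for $i\in A_0$, and misses $(E_i\cap E_{i'})^\hyb$ for distinct $i,i'\in A_j$ with $j\in J'$.
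\begin{enumerate}
\item We have
\[
\int\chi|\varphi|\,d\mu_k=O\Bigl(|t|^{2\kappa}h_0^{d_0}\prod_{j\in J'}h_j^{d_j}\prod_{1\le j\notin J'}\ell_j^{d_j}\Bigr).
\]
\item If $J'\supset J_\infty$, then
\[
\frac1{n_Y(k)}\int\chi\varphi\,d\mu_k\longrightarrow\Bigl(\int_{Y_b}\chi|\eta_Y|^{2/m}\Bigr)\lambda_{Y^+}(\varphi).
\]
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: polar coordinates.}
View $F=\chi|u|^{2/m}$ as a compactly supported continuous function on \eqref{eq:std}. Choose $i_j\in A_j$ for $j\ge1$, and put $C=I\setminus A$. Since $t_j=\prod_{I_j}z_i$,
\begin{equation}\label{eq:polar}
\chi\mu_k=F\,|t|^{2\kappa}\,\beta\otimes\prod_{i\in A\setminus\{i_j\}_j}\Bigl|\frac{dz_i}{z_i}\Bigr|^2,
\qquad
\beta=\prod_{i\in C}|z_i|^{2(a_i-\kappa_{j(i)})}\Bigl|\frac{dz_i}{z_i}\Bigr|^2|dy|^2,
\end{equation}
where $j(i)$ is the block of $i$. The measure $\beta$ is independent of $k$ and is finite on the unit polydisk.

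Put $x_i=-\e\log|z_i|$, so that $|dz_i/z_i|^2=\e^{-1}dx_i\,d\theta_i$. Fix $(z_C,y)$. The $x_i$ with $i\in A_0$ range over an orthant. For $j\ge1$, those with $i\in A_j$ range over the simplex
\[
x_i>0,\qquad\sum_{i\in A_j}x_i=L_j':=\e\Bigl(\ell_j+\sum_{i\in I_j\cap C}\log|z_i|\Bigr)\le\e\ell_j .
\]
After integrating the angles, block $j$ carries $(2\pi/\e)^{d_j}$ times Lebesgue measure. For $j\geq1$ its total mass is at most $(2\pi\ell_j)^{d_j}/d_j!$.

Let $\mathcal C$ be the compact closure of $O_p\times(0,1]$ in $\W^\hyb$. The $x_i$ and the $-\e\log|y_l|$ extend to a continuous map $x\colon\mathcal C\to[0,\infty]^{|I|+q}$. Let $\Omega$ be the open subset of the target where $x_i<\infty$ for $i\in A_0$, and at most one coordinate in each $A_j$ with $j\in J'$ is infinite. Put $\mathcal C'=x^{-1}(\Omega)$. The map $x\colon\mathcal C'\to\Omega$ is proper, and $\varphi|_{\mathcal C}$ has compact support in $\mathcal C'$.

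On a compact subset of $\Omega$ there is an $R$ such that $x_i\le R$ for $i\in A_0$, and at most one $x_i$ exceeds $R$ in each $A_j$ with $j\in J'$. These blocks therefore have mass $O(\e^{-d_j})$. This proves (1), and the same bound holds for the measure \eqref{eq:polar} with $F$ replaced by the indicator function of the unit polydisk.

\emph{Step 2: the limit of $x$.}
Assume $J'\supset J_\infty$. By Step 1, the measures $\nu_k=\chi\mu_k/n_Y(k)$ are eventually bounded on each compact subset of $\mathcal C'$. We may discard a set of $(z_C,y)$ of arbitrarily small $\beta$-measure, and so assume that these coordinates are bounded away from $0$. The corresponding components of $x$ then tend to $0$, and $L_j'/(\e\ell_j)\to1$, both uniformly. With the normalization \eqref{eq:n}, the blocks behave as follows.
\begin{itemize}
\item Block $0$ gives Lebesgue measure on the orthant.
\item For slow $j$, the mass tends to $1$ and the simplex shrinks to the origin.
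\item For $0<L_j<\infty$, the limit is Lebesgue measure on the simplex of size $L_j$.
\item For $L_j=\infty$, split the part of the simplex under consideration according to the coordinate exceeding $R$. The limit is the sum over $i\in A_j$ of the Lebesgue measures on the orthants $\{x_i=\infty\}$.
\end{itemize}
Outside a set of normalized mass $O(\delta)$ we have $|z_i|\le e^{-\delta h_j}$ for all $j$ and all $i\in A_j$. So $F$ may be replaced by its value at $s=b$, $z_A=0$. The integral of that value against $\beta$ is $c=\int_{Y_b}\chi|\eta_Y|^{2/m}$. Hence $x_*\nu_k$ converges vaguely on $\Omega$ to $c$ times Lebesgue measure on $\sigma_{Y^+}$, with all other coordinates equal to $0$.

\emph{Step 3: the limit is carried by monomial points.}
Let $\nu$ be the vague limit on $\mathcal C'$ of a subnet of $(\nu_k)$. It is supported over $v$, and $x_*\nu$ is the measure just found. It remains to show that $\nu=c\lambda_{Y^+}$.

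Let $g=\sum c_\alpha w^\alpha$ be a polynomial with $c_\alpha\in\mathcal O(T)$. Put $g^\#=\max|c_\alpha w^\alpha|$, a continuous function on $\mathcal C$. For $0<\varrho<1$, the open set $\{|g|<\varrho g^\#\}$ meets the $k$-th fiber in the set where, in the usual absolute value,
\begin{equation}\label{eq:small}
|g|<\varrho^{1/\e}\max|c_\alpha(s_k)w^\alpha| .
\end{equation}
The torus $(S^1)^n$ acts on the fibers of \eqref{eq:std} by rotating $w$. This action preserves $x$ and the measure \eqref{eq:polar} without the factor $F$.

For trigonometric polynomials $G$ with a fixed finite set of exponents and largest coefficient of modulus $1$, the Haar measure of $\{|G|\le\delta\}$ tends to $0$ uniformly as $\delta\to0$. This is Dini's theorem: the measure is upper semicontinuous on a compact set of coefficients, and decreases to $0$ pointwise. Thus \eqref{eq:small} holds on a uniformly vanishing proportion of each orbit, and $\nu(\{|g|<\varrho g^\#\})=0$. This open set therefore misses $\supp\nu$. With the ultrametric inequality, we get $|g|=g^\#$ on $\supp\nu$, for all $g$ and all choices of the $i_j$.

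Let $\zeta\in\supp\nu$ with $x(\zeta)\in\sigma_{Y^+}$, and lift it to $\X_K^\an$. The lift is monomial in $w$, because monomial points of affine space are Galois invariant. Its center lies in $\W\cap Y^+_{\wt K}$. Exactly $n-d(Y^+)=\dim Y^+_{\wt K}$ of the $w_l$ have norm $1$, and their reductions are algebraically independent over $\wt K$. So the center is the generic point of $Y^+_{\wt K}$, and the lift is $\gamma_{Y^+}(x(\zeta))$. It follows that $\nu=(\gamma_{Y^+})_*x_*\nu=c\lambda_{Y^+}$.
\end{proof}

\subsection{The convergence theorem}\label{ss:B}
Since $\X_b$ is compact, we can fix finitely many points $p\in\X_b$ and functions $0\le\chi_p\in C_c(O_p)$ with $\chi_p(p)>0$ and $\sum\chi_p=1$ near $\X_b$.

Call a stratum $Y=Y(p)$ \emph{locally minimal} if $Y=Y(p')$ for every $p'\in Y_b$. In that case $\eta_Y$ has positive weights, so
\[
c_Y=\int_{Y_b}|\eta_Y|^{2/m}\in(0,\infty).
\]
The sum in Theorem \ref{thmB} runs over the locally minimal strata.

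\begin{proof}[Proof of Theorem \ref{thmB}]
Here $J_\infty=\emptyset$, so Lemma \ref{lem:local}(2) applies to every $\chi_p$ with $J'=\emptyset$. If the chart at $p$ meets a locally minimal $Y$, then $p\in Y$ and $Y(p)=Y$. So the charts with $Y(p)=Y$ together contribute $c_Yn_Y(k)(\lambda_{Y^+}(\varphi)+o(1))$.

If $Y=Y(p)$ is not locally minimal, choose $p'\in Y_b$ with $Y(p')\ne Y$. In each block, either $\kappa_j(p')<\kappa_j(p)$, or these are equal and $d_j(p')\ge d_j(p)$. Some inequality is strict. Since $h_j\to\infty$ and $|t_j|^\delta h_j^n\to0$ for $j\geq 1$ and $\delta>0$, \eqref{eq:n} gives $n_Y=o(n_{Y(p')})$. Repeating this finitely often leads to a locally minimal stratum, whose error term absorbs the contribution of $\chi_p$.
\end{proof}

\begin{remark}\label{rem:arc}
A projective meromorphic family over the punctured disk, with a meromorphic form, involves finitely many meromorphic functions of $t$. Near $0$ it is therefore pulled back from an algebraic family along a Zariski dense arc. Any finite set of further coefficients, as needed to approximate a test function, can be included among the parameters. After a ramified base change the arc lifts to a semistable model. With $\e=1/\log|t|^{-1}$, each $n_Y$ is asymptotic to a constant times $|t|^{2\kappa}(\log|t|^{-1})^d$ for some $\kappa$ and $d$. Keeping the largest terms gives the convergence theorem of \cite{BJ,Shi} for these forms.
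\end{remark}

\begin{eg}\label{eg}
On $\mathbb P^1$ consider
\[
\eta_u=\frac{dz}z+\frac{u\,dz}{z-1},\qquad u\in S=\mathbb A^1\setminus\{0,-1\}.
\]
This is a log smooth sub-log-canonical family with $K+B\sim0$, where $B=[0]+[1]+[\infty]-[\frac1{1+u}]$. For every $u_0\in S(\C)$, the points $(u_0+\e,\e)$ converge to the same point of $S^\an$, namely the trivial valuation of $\C(u)$. By Theorem \ref{thmB}, $\frac\e{2\pi}|\eta_{u_0+\e}|^2$ converges to
\[
\lambda_0+|u_0|^2\lambda_1+|1+u_0|^2\lambda_\infty ,
\]
where the $\lambda$'s are the Lebesgue measures on the rays towards $0$, $1$ and $\infty$. These limits are not proportional to one another. So $B\ge0$ cannot be dropped from Theorem \ref{thmA}. The example in \cite[Section 4.3]{Shi} shows that coefficients larger than $1$ cannot be allowed either.
\end{eg}

\section{Continuity for log-Calabi-Yau families}\label{s:cy}

By Lemma \ref{lem:desc} we may assume that $S$ is affine and irreducible, and that $m(K_{X/S}+B)$ has a generator $\eta$. Compactify $X\to S$ and apply Theorem \ref{thm:ssr}. For $\Sigma$ take the union of the boundary of the compactification, the support of $B$, and the non-smooth locus of $X\to S$. We obtain a semistable model $\X\to T$ with $T$ projective, and $\eta$ is a form on it. Let $T_S\subset T$ be the preimage of $S$. Put $X_T=X\times_ST_S$ and $\U=\varpi^{-1}(U\times_ST_S)$.

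Let $\bar\kappa_j$ be the least weight of a divisor over $\Delta_j$. Locally on $T$ we replace $\eta$ by $\prod t_j^{-m\bar\kappa_j}\eta$, which only rescales the measures on the fibers over $T^\circ$. From now on, weights and zero strata refer to this normalized form. Let $\X^*\subset\X$ be the complement of the zero strata with $d(Y)>0$. A \emph{zero component} of a geometric fiber of $f$ is an irreducible component along which all weights vanish.

\subsection{Comparison with the original family}

\begin{lem}\label{lem:comp}
If $\Delta_j$ meets $T_S$, then $\bar\kappa_j=0$. Moreover $\U\subset\X^*$. For every geometric point $s$ of $T_S$, the map $\varpi$ gives a bijection from the zero components of $\X_s$ that meet $\U$ to the components of $X_s$. It is birational on each of them and preserves $\eta_s$.
\end{lem}

\begin{proof}
By spreading out we may take $s\in T_S(\C)$. Let $H\ge\Delta$ be the snc divisor defined near $s$ by a system of local parameters. We use inversion of adjunction in the following form \cite[Theorem 4.54]{Kol23}. If $\Theta\geq0$ restricts to $X_s$, $K_{X_T}+\Theta$ is $\Q$-Cartier, and $(X_s,\Theta_s)$ is slc at a point, then $(X_T,\Theta+H)$ is slc near that point. In particular $(X_T,B_T+H)$ is slc near $X_s$. The weights of the original $\eta$ are log discrepancies of this pair, so they are nonnegative near $\X_s$.

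Let $Z$ be a component of $X_s$, and let $V$ be a component of $\X_s$ that dominates it. Both families are smooth at the generic points of $V$ and $Z$, and $V\to Z$ is generically \'etale. So $\varpi$ is \'etale at the generic point of $V$. Being birational, it is a local isomorphism there, and $V$ is unique by Zariski's main theorem. Since $\eta$ is a generator at the generic point of $Z$, the weights vanish along $V$. Thus $\bar\kappa_j=0$ when $s\in\Delta_j$.

Now let $Y$ be a zero stratum with $s\in T^\circ_{J(Y)}$, and let $Q$ be a component of $Y_s$ that meets $\U$. Then $\varpi(Q)$ is an lc center of $(X_T,B_T+H)$. Suppose that $\dim\varpi(Q)<n$. Near a klt point of $X_s$ on $\varpi(Q)$, choose a function $g$ that vanishes on $\varpi(Q)$ but not on $X_s$. For small $\delta>0$ the pair $(X_s,B_s+\delta\,\mathrm{div}(g))$ is klt there. So $(X_T,B_T+\delta\,\mathrm{div}(g)+H)$ is lc there, which is impossible because $g$ vanishes on an lc center.

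Hence $\dim\varpi(Q)=n$. This proves the bijection. It also shows that $d(Y)=0$ for every zero stratum meeting $\U$, by taking for $s$ the image of a general point of $Y$.
\end{proof}

\subsection{Equality of the residual masses}
Work on a local model, and let $J\subset\{1,\dots,r\}$ be any subset. Call $P$ \emph{$J$-minimal} if it is minimal among the zero strata with $J(P)=J$. Distinct $J$-minimal strata are disjoint, and their residues have positive horizontal weights.

\begin{prop}\label{prop:link}
\begin{enumerate}
\item[(a)] Every zero stratum $Y$ with $J(Y)\subset J$ contains a $J$-minimal stratum.
\item[(b)] The number $\rho(J)=d(P)$ and the function
\[
c_J(s)=\int_{P_s}|\eta_P|^{2/m},\qquad s\in T_J^\circ(\C),
\]
are the same for all $J$-minimal $P$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: one component.}
We first replace $\X$ by a connected component and normalize $\eta$ on that component. Put
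\[
\Gamma=\sum\max(1-a_i,0)E_i,\qquad M=\sum\max(a_i-1,0)E_i .
\]
Then $(\X,\Gamma)$ is dlt and its lc centers are the zero strata. The product $\wt\eta$ of $\eta$ with the $m$-th power of a generator of $\omega_T(\Delta)$ has divisor $m(M-\Gamma)$. So $K_\X+\Gamma\sim_\Q M$.

Let $X'$ be the normalization of $\varpi(\X)$. On its generic fiber the boundary is $B$ plus the conductor, which is effective. Hence the horizontal part of $M$ is exceptional over $X'$.

We run two minimal model programs for $K_\X+\Gamma$ with ample scaling. For $N\gg0$ we have $K_\X+\Gamma\sim_\Q M-Nf^*\Delta$, and the positive part of this divisor is the horizontal part of $M$. By \cite[Theorem 3.5]{Bir}, the program over $X'$ contracts such an exceptional positive part in finitely many steps. What remains of $M$ lies over $\Delta$ and omits a divisor over each $\Delta_j$. It is thus very exceptional over $T$. By \cite[Theorem 3.4]{Bir}, the program over $T$ then contracts it completely. We obtain a dlt pair $(\X',\Gamma')$, projective over $T$ with connected fibers, on which $\wt\eta$ generates $m(K_{\X'}+\Gamma')$.

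All steps are isomorphisms outside $\supp M$, which contains no zero stratum. Discrepancies increase strictly over the modified loci \cite[Lemma 3.38]{KM}. So the lc centers of $(\X',\Gamma')$ correspond birationally to the zero strata, preserving inclusions and residues.

Let $\xi$ be the generic point of $T_J$, and consider the lc centers of $(\X',\Gamma')$ whose image contains $\xi$. By \cite[Theorem 10, Proposition 14]{Kol16}, any two minimal ones have the same image in $T$. Moreover, they are birational over $T$ by a map that identifies the residues of $\wt\eta$.

For each $j\in J$, one of these minimal centers lies in a divisor of weight zero over $\Delta_j$. Their common image is therefore $T_J$, and they are exactly the $J$-minimal strata. This gives (a), the constancy of $d(P)$, and the equality of the masses for general $s\in T_J^\circ$. The masses are continuous on $T_J^\circ$, where $P$ is log smooth with positive weights. So they agree everywhere.

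\emph{Step 2: several components.}
Step 1 gives data $\bar\kappa_j^\alpha$, $\rho^\alpha$ and $c_J^\alpha$ for each component $\X^\alpha$. We must show that they do not depend on $\alpha$. The geometric generic fiber of $X\to S$ is connected and $S_2$, hence connected in codimension one. So it suffices to compare two components that meet along a double divisor.

The two branches give horizontal divisors $E\subset\X^\alpha$ and $E'\subset\X^{\alpha'}$ of weight zero. They are birational over $T$, and $\eta_E=\eta_{E'}$ because $m$ is even.

Fix $b'\in T_J^\circ(\C)$. Take a general algebraic arc $s(\tau)$ through $b'$, transverse to the $\Delta_j$ with $j\in J$, and put $\e=1/\log|\tau|^{-1}$. Apply Theorem \ref{thmB} to $E$ at $b'$. By Step 1, the largest terms are those of the $J$-minimal strata of $\X^\alpha$ contained in $E$. Using Proposition \ref{prop:sk}, we get
\[
\int\varphi\,|\eta_{E,s(\tau)}|^{2/m}\sim\prod_{j=1}^r|t_j|^{2\bar\kappa_j^\alpha}\Bigl(\frac{2\pi}\e\Bigr)^{\rho^\alpha(J)-1}c_J^\alpha(b')\,\lambda(\varphi).
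\]
Here $\lambda$ is the Lebesgue measure of the essential skeleton of $\eta_E$ at the limit point. We choose $\varphi\geq0$ with $\lambda(\varphi)>0$, supported in the hybrid space of a common open subset of $E$ and $E'$ that avoids the horizontal log poles.

The left side and $\lambda(\varphi)$ are the same for $E'$. Taking $J=\{j\}$ gives $\bar\kappa_j^\alpha=\bar\kappa_j^{\alpha'}$ for each $j$. For arbitrary $J$ we then get $\rho^\alpha(J)=\rho^{\alpha'}(J)$ and $c_J^\alpha=c_J^{\alpha'}$.
\end{proof}

\subsection{Convergence on the model}
We define a measure $\wt\mu_v$ on the fiber of $(\X^*)^\hyb$ over each $v\in T^\hyb$.
\begin{itemize}
\item For $v=(s,\e)$, it is the sum of the measures $|\eta|^{2/m}$ on the zero components of $\X_s$. It is defined up to a positive factor.
\item For $v\in T^\an$, it is $\sum_P\lambda_P$, summed over the $J$-minimal strata, where $J=\{j:|t_j|_v<1\}$. These are the minimal zero strata of the special fiber over $\wt K$, so the sum does not depend on the local model.
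\end{itemize}

\begin{prop}\label{prop:main}
Every net $(s_k,\e_k)$ in $T^\circ(\C)\times(0,1]$ that converges to $v\in T^\hyb$ has a subnet with constants $N_k>0$ such that
\[
N_k^{-1}\mu_k(\varphi)\to\wt\mu_v(\varphi)\qquad\text{for all }\varphi\in C_c((\X^*)^\hyb).
\]
\end{prop}

\begin{proof}
Passing to a subnet, we may assume that $s_k\to b\in T(\C)$, and that the net lifts to a convergent net on a model local at $b$. We multiply the pullback of $\varphi$ by a cutoff function from the base, equal to $1$ near the limit point.

Suppose first that $v$ is Archimedean. The functions $\varphi(\cdot,\e_k)$ converge uniformly and are supported in a fixed compact subset of $\X^*(\C)$. At $p\in\X^*_b$ we have $d_0=0$, and $d_j=0$ whenever $\kappa_j=0$. If some $\kappa_j$ is positive, then \eqref{eq:polar} shows that the mass near $p$ is $O(|t|^{2\kappa}\prod\ell_j^{d_j})$, which tends to $0$. Otherwise \eqref{eq:polar} converges to the measure $|\eta|^{2/m}$ on the zero component through $p$. So $N_k=1$ works.

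Now let $v\in T^\an$. Passing to a subnet and reindexing, we may assume that
\[
h_0\ge h_1\ge\dots\ge h_r\ge h_{r+1}:=1,\qquad J=\{1,\dots,e_0\}.
\]
Then $h_{e_0}/h_{e_0+1}\to\infty$. Write $[e]=\{1,\dots,e\}$, with $[0]=\emptyset$, and put
\[
G_k=\prod_{e=0}^r\Bigl(\frac{h_e}{h_{e+1}}\Bigr)^{\rho([e])}.
\]
Extend $t_1,\dots,t_r$ to analytic coordinates at $b$. Let $s_k'\in T_J^\circ$ be obtained from $s_k$ by setting $t_j=0$ for $j\in J$. We may assume that $(s_k',\e_k)$ converges in $T_J^\hyb$. Define
\[
N_k=(2\pi/\e)^{\rho(J)}\,c_J(s_k').
\]
We use the partition of unity $(\chi_p)$ of Section \ref{ss:B}.

\emph{Charts on a $J$-minimal stratum.}
Let $p$ lie on a $J$-minimal stratum $P$. Then $\kappa_j=0$ for $j\in J$, and $Y=Y(p)$ satisfies $Y^+=P$. Put $c_p=\int_{Y_b}\chi_p|\eta_Y|^{2/m}>0$. Lemma \ref{lem:local}(2) with $J'=J$ gives
\[
\int\chi_p\varphi\,d\mu_k=n_Y(k)\bigl(c_p\lambda_P(\varphi)+o(1)\bigr).
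\]
Apply the same lemma to the model $P\to T_J$, the form $\eta_P$ and the net $(s_k',\e_k)$, with a test function equal to $1$ near the limit fiber. The stratum attached to $p$ is again $Y$, with the same residue. All indices are now slow, and no horizontal weight vanishes. Hence
\begin{equation}\label{eq:onP}
\Bigl(\frac{2\pi}\e\Bigr)^{\rho(J)}\int_{P_{s'_k}}\chi_p|\eta_P|^{2/m}=n_Y(k)\bigl(c_p+o(1)\bigr).
\end{equation}
Every chart that meets $P$ is centered on $P$. By Proposition \ref{prop:link}(b), the left sides of \eqref{eq:onP} therefore add up to $N_k$. So the charts on $P$ contribute $N_k(\lambda_P(\varphi)+o(1))$ to $\mu_k(\varphi)$. The factor $N_k$ is the same for all $P$.

\emph{A lower bound for $N_k$.}
By Proposition \ref{prop:link}(a) there is a chain $P_0\supset P_1\supset\dots\supset P_r$ in which $P_e$ is $[e]$-minimal. One of our charts is centered at a point $p\in P_r$. At this point $\kappa=0$ and $d_0+\dots+d_e=\rho([e])$ for all $e$. Summation by parts in \eqref{eq:n} gives $n_{Y(p)}\asymp G_k$. Since $p$ lies on the $J$-minimal stratum $P_{e_0}$, \eqref{eq:onP} yields $G_k=O(N_k)$.

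\emph{The other charts.}
Let $p$ lie on no $J$-minimal stratum, and put $J'=\{j\geq1:\kappa_j=0\}$. The divisors of weight zero through $p$ in the blocks $0,\dots,e$ cut out a zero stratum $Y_e$ with $J(Y_e)\subset[e]$. By Proposition \ref{prop:link}, $d(Y_e)\le\rho([e])$. Lemma \ref{lem:local}(1) and summation by parts give
\[
\int\chi_p|\varphi|\,d\mu_k
=O\Bigl(\prod_{1\le j\notin J'}|t_j|^{2\kappa_j}\ell_j^{d_j}\cdot\prod_{e=0}^r\Bigl(\frac{h_e}{h_{e+1}}\Bigr)^{d(Y_e)}\Bigr).
\]
The second product is at most $G_k$. If some $\kappa_j$ is positive, then the first product tends to $0$. If all $\kappa_j$ vanish, then $J(Y_{e_0})=J$ but $Y_{e_0}$ is not $J$-minimal. In that case $d(Y_{e_0})<\rho(J)$, so the second product is at most $G_kh_{e_0+1}/h_{e_0}$. In both cases the integral is $o(G_k)$, and hence $o(N_k)$.

Adding up the charts proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
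The measures $\wt\mu_v$ are Radon, by the description of their faces or by Proposition \ref{prop:main}. We first find a single function $0\le\theta\in C_c((\X^*)^\hyb)$ with $\wt\mu_v(\theta)>0$ for all $v\in T^\hyb$.

By Proposition \ref{prop:link}(a), every complex fiber has a zero component. Near a general point of that component, $f$ is a submersion and all weights vanish. Since $T(\C)$ is compact, there is a compact set $C_0\subset\X^*(\C)$ whose interior meets a zero component of every fiber.

Let $C_1\subset\X^\an$ be the compact set of points whose center lies in $\X^*$. For $v\in T^\an$, the support of $\wt\mu_v$ contains a vertex of a face. This vertex is centered at the generic point of a zero component of the special fiber, so it lies in $C_1$. The set $(C_0\times(0,1])\cup C_1$ is relatively compact in $(\X^*)^\hyb$, and we take $\theta$ equal to $1$ on it.

For $\varphi\in C_c((\X^*)^\hyb)$ put
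\[
\Phi(v)=\wt\mu_v(\varphi)/\wt\mu_v(\theta).
\]
By Proposition \ref{prop:main}, for every $v\in T^\hyb$ the value $\Phi(v)$ is the limit of $\Phi$ along the dense subset $T^\circ(\C)\times(0,1]$. A real function with this property is continuous.

Now let $v\in T_S^\hyb$ lie over $s\in S^\hyb$. We claim that the pushforward of $\wt\mu_v|_{\U^\hyb}$ to $U^\hyb$ is a positive multiple of $\mu_s$. For Archimedean $v$ this is Lemma \ref{lem:comp}.

For $v\in T_S^\an$, work on a local model. The zero components of $\X_K$ are the $V_K$, where $V$ is a zero stratum with $J(V)=J_\infty$ and $d(V)=0$. The pieces of $\sigma_P$ correspond to the $V$ that contain $P$. By Proposition \ref{prop:link}(a), Proposition \ref{prop:sk} applies to each semistable model $V\to T_{J_\infty}$. By Proposition \ref{prop:link}(b), its faces of top dimension are those of the $J$-minimal strata in $V$. Thus $\wt\mu_v$ is the sum of the Lebesgue measures of the $\Sk(V_K,\eta)$.

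These skeleta lie over the generic points of the $V_K$. So restricting to $\U^\hyb$ keeps exactly the components that meet $\U$. By Lemma \ref{lem:comp}, these are birational models of the components of $X_K$, one for each. This also shows that the Lebesgue measures in the definition of $\mu_s$ exist and are compatible with extensions of $K$. The claim follows.

The map $\U\to U$ is proper and $\U\subset\X^*$. So every $\varphi\in C_c(U^\hyb)$ pulls back to an element of $C_c((\X^*)^\hyb)$. Therefore each $\mu_s$ is a nonzero Radon measure, and the theorem holds after the proper surjective base change $T_S\to S$. By Lemma \ref{lem:desc} it holds over $S$.

If the fibers are klt, then $U=X$ is proper over $S$. The function $c(s)\mu_s(X_s)$ is then continuous and positive, which gives the last assertion. \qed

\begin{thebibliography}{ADK13}

\bibitem[ADK13]{ADK} D.~Abramovich, J.~Denef and K.~Karu, \emph{Weak toroidalization over non-closed fields}, Manuscripta Math. 142 (2013).

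\bibitem[AK00]{AK} D.~Abramovich and K.~Karu, \emph{Weak semistable reduction in characteristic 0}, Invent. Math. 139 (2000).

\bibitem[ALT18]{ALT} K.~Adiprasito, G.~Liu and M.~Temkin, \emph{Semistable reduction in characteristic 0}, arXiv:1810.03131.

\bibitem[AN20]{AN} O.~Amini and N.~Nicolussi, \emph{Moduli of hybrid curves I: variations of canonical measures}, arXiv:2007.07130.

\bibitem[Ber99]{Ber99} V.~Berkovich, \emph{Smooth $p$-adic analytic spaces are locally contractible}, Invent. Math. 137 (1999).

\bibitem[Ber04]{Ber04} V.~Berkovich, \emph{Smooth $p$-adic analytic spaces are locally contractible II}, in Geometric aspects of Dwork theory, de Gruyter, 2004.

\bibitem[Ber09]{Ber09} V.~Berkovich, \emph{A non-Archimedean interpretation of the weight zero subspaces of limit mixed Hodge structures}, Progr. Math. 269 (2009).

\bibitem[Bir12]{Bir} C.~Birkar, \emph{Existence of log canonical flips and a special LMMP}, Publ. Math. IH\'ES 115 (2012); arXiv:1104.4981.

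\bibitem[BJ17]{BJ} S.~Boucksom and M.~Jonsson, \emph{Tropical and non-Archimedean limits of degenerating families of volume forms}, J. \'Ec. polytech. Math. 4 (2017).

\bibitem[DHL19]{DHL} A.~Ducros, E.~Hrushovski and F.~Loeser, \emph{Non-archimedean integrals as limits of complex integrals}, arXiv:1912.09162.

\bibitem[Fav16]{Fav} C.~Favre, \emph{Degeneration of endomorphisms of the complex projective space in the hybrid space}, arXiv:1611.08490.

\bibitem[GRW16]{GRW} W.~Gubler, J.~Rabinoff and A.~Werner, \emph{Skeletons and tropicalizations}, Adv. Math. 294 (2016).

\bibitem[Jon16]{Jon} M.~Jonsson, \emph{Degenerations of amoebae and Berkovich spaces}, Math. Ann. 364 (2016).

\bibitem[KY19]{KY} S.~Keel and T.~Y.~Yu, \emph{The Frobenius structure theorem for affine log Calabi-Yau varieties containing a torus}, arXiv:1908.09861.

\bibitem[Kim19]{Kim} D.~Kim, \emph{Canonical bundle formula and degenerating families of volume forms}, arXiv:1910.06917.

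\bibitem[Kol16]{Kol16} J.~Koll\'ar, \emph{Sources of log canonical centers}, Adv. Stud. Pure Math. 70 (2016); arXiv:1107.2863.

\bibitem[Kol23]{Kol23} J.~Koll\'ar, \emph{Families of varieties of general type}, Cambridge University Press, 2023.

\bibitem[KM98]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[KS06]{KS} M.~Kontsevich and Y.~Soibelman, \emph{Affine structures and non-Archimedean analytic spaces}, Progr. Math. 244 (2006).

\bibitem[MN15]{MN} M.~Musta\c t\u a and J.~Nicaise, \emph{Weight functions on non-Archimedean analytic spaces and the Kontsevich--Soibelman skeleton}, Algebr. Geom. 2 (2015).

\bibitem[NX16]{NX} J.~Nicaise and C.~Xu, \emph{The essential skeleton of a degeneration of algebraic varieties}, Amer. J. Math. 138 (2016).

\bibitem[Poi22]{Poi} J.~Poineau, \emph{Dynamique analytique sur $\mathbf Z$. I: Mesures d'\'equilibre sur une droite projective relative}, arXiv:2201.08480.

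\bibitem[Shi19]{Shi} S.~Shivaprasad, \emph{Convergence of volume forms on a family of log-Calabi-Yau varieties to a non-Archimedean measure}, arXiv:1911.07307.

\bibitem[Tem16]{Tem} M.~Temkin, \emph{Metrization of differential pluriforms on Berkovich analytic spaces}, in Nonarchimedean and tropical geometry, Springer, 2016; arXiv:1410.3079.

\end{thebibliography}

\end{document}
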